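\documentclass[a4paper,11pt]{amsart}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.0in]{geometry}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
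\newtheorem*{remark*}{Remark}

\title[Infinite Chains on Coverings of Arithmetic Surfaces]{Infinite Chains of Rational Curves \\ on Coverings of Arithmetic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Arithmetic surface, \'etale fundamental group, Shafarevich conjecture, Mumford curve.}

\begin{document}

\begin{abstract}
For a finite set $T$ of prime numbers, we construct curves over $\bQ$, of every sufficiently large genus, whose regular models have only rational curves in their fibres above $T$ and yet carry an infinite tower of geometrically connected finite \'etale coverings.

The universal covering then contains an infinite chain of rational curves above each prime of $T$, and this persists after any finite extension of the ground field. Thus the arithmetic Shafarevich conjecture of Bogomolov and Katzarkov fails, simultaneously in any prescribed finite set of residue characteristics. An example for $T=\{2\}$ is implicit in recent work of Chenal.
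\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a number field and let $X$ be a curve over $K$, by which we always mean a smooth, projective and geometrically connected curve. A \emph{model} of $X$ is a normal scheme $\sX$, proper and flat over $\OO_K$, with generic fibre $X$. We are interested in towers
\[
	\sX \leftarrow \sX_1 \leftarrow \sX_2 \leftarrow \cdots
\]
of finite \'etale coverings with geometrically connected generic fibres, and in how the fibres of $\sX$ break up in such a tower.

For a complex projective surface, Shafarevich asked whether the universal covering is holomorphically convex. When it is, it contains no infinite connected chain of compact curves. Bogomolov and Katzarkov \cite{BK} proposed fibred surfaces for which such chains might lie above a singular fibre, and a negative answer to Shafarevich's question has recently been announced \cite{OAI}. For arithmetic surfaces, on the other hand, Bogomolov and Katzarkov predicted that infinite chains do not occur. Their conjecture asserts that certain residue rings of the maximal unramified extension of $K(X)$ are finite sums of fields. In geometric terms it reads as follows.

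\begin{conj*}[\cite{BK}]
After a finite extension of $K$, the curve $X$ has a semistable model $\sX$ such that each geometric fibre of the maximal unramified covering of $\sX$ has finitely many irreducible components.
\end{conj*}

As they point out, this is formally stronger than the absence of infinite chains in the fibres. Even the weaker statement has a strong consequence. If one geometric fibre of $\sX$ is a union of rational curves, then its components split completely in every \'etale covering, so there can be no infinite tower over $\sX$ at all. We show that one can prescribe such fibres at any finite set of primes and still have an infinite tower.

\begin{theoremA}
Let $T$ be a finite set of prime numbers. For every sufficiently large $g$ there is a curve $X$ of genus $g$ over $\bQ$, and a tower $X \leftarrow X_1 \leftarrow X_2 \leftarrow \cdots$ of curves over $\bQ$, Galois over $X$ of $2$-power degrees $d_j \to \infty$, with the following properties. Let $K$ be any number field, let $\sX$ be any regular or semistable model of $X_K$, and let $\sX_j$ be its normalisation in $K(X_j)$. Then:
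\begin{enumerate}
	\item Each morphism $\sX_j \to \sX$ is finite \'etale.
	\item At each prime of $K$ above $T$, the geometric fibre of $\sX_j$ is a connected union of rational curves, and has $d_j$ times as many irreducible components as that of $\sX$.
\end{enumerate}
In particular, the conjecture of Bogomolov and Katzarkov is false, as is its weaker form.
\end{theoremA}

It is essential here that the tower is \'etale over the whole of $\Spec \OO_K$. For example, by the $q$-adic uniformisation of \v{C}erednik and Drinfeld \cite{DRI}, the tower of Shimura curves of $\ell$-power level has infinite chains of rational curves at the primes $q \neq \ell$ dividing the discriminant, but this tower is ramified above $\ell$.

The first infinite \'etale towers over $\bZ$ were found very recently, by Chenal and independently by Keller and Pagano, in answer to a question of Bost and Charles \cite[\S 9.3.4]{BC}.

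\begin{thm*}[{\cite[Thm.\ 1.1]{CHE}, \cite[Thm.\ 1.1]{KP}}]
There is a regular proper arithmetic surface over $\bZ$ with a section whose \'etale fundamental group has an infinite pro-$2$ quotient.
\end{thm*}

Our proof rests on their method. Moreover, Chenal controls the ramification at $2$ by means of a fibre with rational components. Although he does not draw this conclusion, his surface is therefore already a counterexample to the conjecture at the prime $2$, and the case $T = \{2\}$ should be credited to him. In that example a single fibre is made to degenerate, and its characteristic is the prime dividing the degrees of the coverings. What we add is that:
\begin{itemize}
	\item Infinite chains of rational curves occur in every residue characteristic,
	\item They occur in towers of degree prime to that characteristic,
	\item One tower can have them at arbitrarily many prescribed primes.
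\end{itemize}

We obtain Theorem A from the case $\ell = 2$ of the following result, in which the base curve is given by explicit equations (Section \ref{sect:cubes}). The terminology is explained in Definition \ref{defn:tower}.

\begin{theoremB}
Let $T$ be a finite set of prime numbers, let $\ell \in T$, and let $F = \bQ(\mu_\ell)$. Then there is an abelian covering $X \to \bP^1_F$ of exponent $\ell$ such that $X$ is totally degenerate above $T$ and carries an infinite unramified $\ell$-tower which is split above $T$. Some point of $X(F)$ splits completely in this tower.
\end{theoremB}

\subsection*{Curves with Paired Branch Points}

By a \emph{configuration} we mean a finite set $B \subset \bZ$, together with a partition into non-empty \emph{blocks} $B_1, \dots, B_k$, where $k \geq 1$, and a \emph{sign} function $e \colon B \to \{\pm 1\}$. We write $n = |B|$, and $\omega$ for the number of prime powers greater than $1$ which divide a difference of two distinct elements of $B$.

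We call the configuration \emph{paired at} a prime $q$ if there is a power $Q$ of $q$ with the following property. Each residue class modulo $Q$ which meets $B$ contains exactly two elements of $B$, and these two lie in the same block, have opposite signs, and are congruent modulo $q^2 Q$.

Given a prime $\ell$, we attach to a configuration the curve $X$ over $F = \bQ(\mu_\ell)$ with equations
\begin{equation}\label{eqn:curve}
	y_a^\ell = f_a(z) \coloneqq \prod_{b \in B_a} (z-b)^{e(b)}, \qquad a = 1, \dots, k.
\end{equation}

\begin{theoremC}
For each prime $\ell$ there is a constant $C_\ell$ with the following property. Suppose that $T$ is a finite set of primes containing $\ell$, that $B$ is a configuration which is paired at every $q \in T$, and that
\[
	k^2 \geq C_\ell \, n \, \omega.
\]
Then the curve \eqref{eqn:curve} satisfies the conclusions of Theorem B. One may take $C_2 = 28$.
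\end{theoremC}

The Galois group of the tower over $\bP^1_F$ is defined as a quotient of a free pro-$\ell$ group by three families of relations. The first makes the coverings equivariant for the absolute Galois group of $F$. The second makes them locally trivial on the $q$-adic analytification of $X$ for each $q \in T$. The third removes the remaining tame ramification. There are $O(n\omega)$ relations in all and at least $k$ generators survive, so the Golod--Shafarevich inequality applies.

The use of rational branch points with few bad primes is due to both \cite{CHE} and \cite{KP}. We treat the Galois action as in \cite[\S\S 2--3]{CHE}, and the passage to an explicit elementary abelian covering comes from \cite{KP}. The additional difficulty for us is that each prime of $T$ confines the available $\bZ/\ell$-coverings to a subspace of about half the dimension, and two such subspaces in general position have almost nothing in common. We align these subspaces by taking each block to be a cube with one edge direction for each $q \in T$, the edges in that direction being $q$-adically very short. This can be done while keeping $n = O(k)$ and $\omega = O(k / \log k)$.

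\begin{remark*}
The genus in Theorem A is very large, and our method says nothing about the conjecture in small genus. Our curves also have singular fibres outside $T$, which we do not claim to be totally degenerate.
\end{remark*}

\subsection*{Outline of the Paper}

Section \ref{sect:background} translates between valuations and models, and recalls the results that we quote.

Sections \ref{sect:galois}, \ref{sect:above} and \ref{sect:away} construct the three families of relations in turn.

Section \ref{sect:tower} combines them to prove Theorem C, and then deduces Theorem B and Theorem A.

\section{Places, Models and Pro-$\ell$ Groups}\label{sect:background}

Throughout, $T$ is a finite set of prime numbers. Homomorphisms of profinite groups are continuous, and generation is meant topologically. We write $\Gamma_L$ for the absolute Galois group of a field $L$. A \emph{rational curve} is an integral curve over an algebraically closed field, possibly singular, whose normalisation is $\bP^1$.

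\subsection{Places}

Let $X$ be a curve over a number field $K$. A \emph{place} of $X$ is a non-trivial discrete valuation of rank one on $K(X)$. It lies \emph{above $T$} if its residue characteristic belongs to $T$. It is \emph{vertical} if its residue field has positive characteristic and is not algebraic over the prime field. That residue field is then a function field in one variable over a finite field, and we call its genus the \emph{genus} of the place.

\begin{defn}\label{defn:tower}
An \emph{infinite $\ell$-tower} over $X$ is a sequence $X \leftarrow X_1 \leftarrow X_2 \leftarrow \cdots$ of curves over $K$, Galois over $X$ of $\ell$-power degrees tending to infinity. It is \emph{unramified} if every place of $X$ has trivial inertia groups in each $K(X_j)/K(X)$. It is \emph{split above $T$} if every place above $T$ has trivial decomposition groups.

We say that $X$ is \emph{totally degenerate above $T$} if, for every finite extension $K'/K$, every vertical place of $X_{K'}$ above $T$ has genus zero.
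\end{defn}

\begin{remark}\label{rem:basechange}
Inertia and decomposition groups can only shrink when $K(X)$ is replaced by a finite extension. Both properties of a tower are therefore preserved by finite extension of $K$, and by pullback along a finite morphism of curves for which the pullbacks stay geometrically connected.
\end{remark}

\begin{lemma}\label{lem:ruled}
Suppose that the completion of $K(X)$ at a vertical place contains a dense subfield of the form $K(t)$. Then this place has genus zero.
\end{lemma}

\begin{proof}
The residue field is that of a valuation on $K(t)$, and is not algebraic over the residue field of $K$. By the ruled residue theorem \cite{OHM}, such a field is a rational function field over a finite extension of the residue field of $K$.
\end{proof}

\subsection{Models}

\begin{lemma}\label{lem:models}
Suppose that $X$ is totally degenerate above $T$, and that $(X_j)_j$ is an infinite unramified $\ell$-tower over $X$ which is split above $T$, with degrees $d_j$. Let $K'/K$ be finite, let $\sX$ be a regular or semistable model of $X_{K'}$, and let $\sX_j$ be its normalisation in $K'(X_j)$. Then statements (1) and (2) of Theorem A hold for $\sX_j \to \sX$.
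\end{lemma}

\begin{proof}
By Remark \ref{rem:basechange} we may assume that $K' = K$. Each point of codimension one of $\sX$ defines a place of $X$, so the finite morphism $\sX_j \to \sX$ is \'etale in codimension one. If $\sX$ is regular, it is \'etale by purity \cite[Exp.\ X, 3.1]{SGA1}.

If $\sX$ is semistable, the geometric fibres of its minimal desingularisation $\sX' \to \sX$ are points or chains of projective lines \cite[Cor.\ 10.3.25]{LIU}. These are simply connected, so every finite \'etale covering of $\sX'$ descends to $\sX$ \cite[Exp.\ IX, 6.11]{SGA1}. Hence $X_j \to X$ extends to a finite \'etale covering of $\sX$. This covering is normal, and so it is $\sX_j$. This proves (1).

An irreducible component $Z$ of a fibre of $\sX$ above $T$ defines a vertical place above $T$. This place has genus zero, so the geometric components of $Z$ are rational curves. It splits completely, so exactly $d_j$ components of the fibre of $\sX_j$ lie over $Z$, each mapping birationally to $Z$. Finally, the geometric fibres of $\sX_j$ are connected by Zariski's connectedness theorem, because $X_j$ is geometrically connected.
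\end{proof}

\subsection{Pro-$\ell$ Groups}

The Golod--Shafarevich inequality \cite[Thm.\ 3.9.7]{NSW} states that a non-trivial finite $\ell$-group $G$ satisfies $\dim H^2(G, \bF_\ell) > \frac14 (\dim H^1(G, \bF_\ell))^2$. We use it in the following form.

\begin{lemma}\label{lem:GS}
Suppose that $G$ is the quotient of a free pro-$\ell$ group by $r$ relations, and that $G$ surjects onto $(\bZ/\ell)^k$ with $k \geq 1$. If $r \leq k^2/4$, then $G$ is infinite.
\end{lemma}

\begin{proof}
We have $\dim H^1(G, \bF_\ell) \geq k$, and the five term exact sequence gives $\dim H^2(G, \bF_\ell) \leq r$.
\end{proof}

We will also need Abhyankar's lemma.

\begin{lemma}[{\cite[Exp.\ XIII, 5.3]{SGA1}}]\label{lem:abhyankar}
Let $R$ be a strictly henselian regular local ring in which $\ell$ is invertible, and let $t_1, \dots, t_m$ be part of a regular system of parameters. Then the maximal pro-$\ell$ quotient of $\pi_1(\Spec R[1/t_1 \cdots t_m])$ is $\bZ_\ell(1)^m$, and the $i$th factor is the inertia group along $t_i = 0$.
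\end{lemma}

\section{Galois Equivariant Coverings}\label{sect:galois}

From here until the end of Section \ref{sect:proofC} we fix a prime $\ell \in T$ and a configuration $B$ which is paired at every prime of $T$. We put $F = \bQ(\mu_\ell)$ and regard $\mu_\ell$ as a constant group. Let $S$ be the set of primes which divide a difference of two distinct elements of $B$. Then $T \subset S$ and $|S| \leq \omega$.

Let $U = \bP^1_F \setminus B$, and let $\pi = \pi_1(U)$, based at a geometric point over $\infty \in U(F)$. The point $\infty$ gives a section $\sigma_\infty \colon \Gamma_F \to \pi$, so that
\[
	\pi = \pi_1(U_{\overline{F}}) \rtimes \Gamma_F.
\]
Let $\Pi$ be the maximal pro-$\ell$ quotient of $\pi_1(U_{\overline F})$. It is a free pro-$\ell$ group of rank $n-1$, with an action of $\Gamma_F$. Any homomorphism from $\pi$ to a pro-$\ell$ group induces a homomorphism from $\Pi$, which we denote by the same letter.

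Let $V = \mu_\ell^k$, and let
\[
	\chi \colon \pi \to V
\]
be the Kummer character of $(f_1, \dots, f_k)$. As $B$ is paired at $\ell$, the signs in each block sum to zero. Thus $f_a(\infty) = 1$, and $\chi \circ \sigma_\infty$ is trivial. The divisors of the $f_a$ are linearly independent modulo $\ell$, so $\chi$ maps $\Pi$ onto $V$. In particular \eqref{eqn:curve} does define a geometrically connected curve $X$, Galois over $\bP^1_F$ with group $V$.

The group $G_0$ below is a pro-$\ell$ version, for the open curve $U$, of the rational geometric fundamental group of \cite{FKV}. The proof follows \cite[\S\S 2--3]{CHE}. Set
\[
	c_\ell \coloneqq \dim_{\bF_\ell} \OO_F^\times / \OO_F^{\times \ell} + \dim_{\bF_\ell} \Cl(F)[\ell].
\]

\begin{prop}\label{prop:galois}
There is a quotient $G_0$ of $\Pi$ by at most $n((\ell-1)\omega + c_\ell)$ relations such that:
\begin{enumerate}
	\item The quotient map is induced by a homomorphism $\rho_0 \colon \pi \to G_0$ with $\rho_0 \circ \sigma_\infty$ trivial,
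	\item $\chi$ factors through $\rho_0$,
	\item $\rho_0$ factors through $\pi_1(\sU)$, where $\sU = \bP^1_{\OO_F[1/S]} \setminus B$.
\end{enumerate}
\end{prop}

\begin{proof}
Over $\OO_F[1/S]$ the prime $\ell$ is invertible, and the sections given by $B \cup \{\infty\}$ are pairwise disjoint. By \cite[Exp.\ XIII, 4.3 and 4.4]{SGA1}, the action of $\Gamma_F$ on $\Pi$ therefore factors through $\Gamma_{F,S} = \pi_1(\Spec \OO_F[1/S])$, and the map $\pi \to \Pi \rtimes \Gamma_{F,S}$ factors through $\pi_1(\sU)$.

The group $H^1(U_{\overline F}, \mu_\ell)$ is spanned by the classes of the functions $(z-b)/(z-b')$ with $b, b' \in B$. These are defined over $F$, so $\Gamma_F$ acts trivially on the Frattini quotient of $\Pi$. Its image $\Gamma \subset \Aut(\Pi)$ is thus a pro-$\ell$ group \cite[Prop.\ 5.5]{DDMS}. By Kummer theory, the characters of $\Gamma$ of order dividing $\ell$ embed in the group of classes in $F^\times / F^{\times \ell}$ whose valuation is divisible by $\ell$ at each prime not above $S$. There are at most $(\ell-1)\omega$ primes of $F$ above $S$, and the classes whose valuation is divisible by $\ell$ at every prime form a space of dimension $c_\ell$. Hence $\Gamma$ has generators $\gamma_1, \dots, \gamma_m$ with $m \leq (\ell-1)\omega + c_\ell$.

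Choose a basis $x_1, \dots, x_{n-1}$ of $\Pi$, and let $p \colon \Pi \to G_0$ be the quotient by the relations $\gamma_j(x_i) x_i^{-1}$. The elements $\gamma \in \Gamma$ with $p \circ \gamma = p$ form a closed subgroup which contains each $\gamma_j$, so $p$ is $\Gamma$-invariant. It follows that $(x, \gamma) \mapsto p(x)$ is a homomorphism $\Pi \rtimes \Gamma_{F,S} \to G_0$. This defines $\rho_0$, and gives (1) and (3). Since $\chi \circ \sigma_\infty$ is trivial, $\chi$ is $\Gamma$-invariant on $\Pi$. It therefore kills the relations, which gives (2).
\end{proof}

We continue to write $\chi$ for the induced map on $G_0$, and on any quotient of $G_0$ by elements of $\ker \chi$.

\section{Places Above $T$}\label{sect:above}

In this section we fix $q \in T$, a prime $v$ of $F$ above $q$, and an embedding $\overline{F} \hookrightarrow \overline{F_v}$. This identifies $\pi_v \coloneqq \pi_1(U_{F_v})$ with the subgroup $\pi_1(U_{\overline F}) \rtimes \Gamma_{F_v}$ of $\pi$. Analytic spaces are Berkovich spaces over $F_v$.

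\subsection{Pairs}

Let $Q$ be a power of $q$ which shows that $B$ is paired at $q$. The residue classes modulo $Q$ divide $B$ into a set $J$ of $n/2$ pairs. For $\tau = \{b, b'\} \in J$, with $e(b) = 1$ and $e(b') = -1$, put
\[
	u_\tau \coloneqq \frac{z-b}{z-b'}, \qquad D_\tau \coloneqq \{ |z - b| \leq |Q| \} \subset \bP^{1,\an}.
\]
The closed discs $D_\tau$ are pairwise disjoint, $D_\tau$ contains $\tau$, and
\begin{equation}\label{eqn:product}
	f_a = \prod_{\tau \subset B_a} u_\tau.
\end{equation}
Let $E$ be the complement of all of these discs, and let $W_\tau = E \cup D_\tau$. The $W_\tau$ form an open covering of $\bP^{1,\an}$, and $W_\tau \cap W_{\tau'} = E$ for $\tau \neq \tau'$.

\begin{lemma}\label{lem:root}
On $\bP^{1,\an} \setminus D_\tau$, the function $u_\tau$ has an analytic $\ell$th root with value $1$ at $\infty$.
\end{lemma}

\begin{proof}
On this set $|u_\tau - 1| = |b - b'| / |z - b'| < |q|^2$. The binomial series for $(1+t)^{1/\ell}$ converges for $|t| < 1$ if $q \neq \ell$, and for $|t| < |\ell|^{\ell/(\ell-1)}$ if $q = \ell$. As $\ell/(\ell-1) \leq 2$, it converges at $t = u_\tau - 1$ in both cases.
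\end{proof}

\begin{prop}\label{prop:degenerate}
The curve $X$ is totally degenerate above $T$.
\end{prop}

\begin{proof}
Let $K/F$ be finite, and consider a vertical place of $X_K$ which induces $v$ on $F$. Let $L \subset L'$ be the completions of $K(z) \subset K(X)$ at this place. The element $z \in L$ defines a point of $\bP^{1,\an}$, which lies in $W_\tau$ for some $\tau$. By Lemma \ref{lem:root}, $u_{\tau'}$ is an $\ell$th power in $L$ for each $\tau' \neq \tau$. So \eqref{eqn:product} shows that $L' = L(t)$ with $t^\ell = u_\tau$. Since $K(u_\tau) = K(z)$, the field $K(t)$ is dense in $L'$, and Lemma \ref{lem:ruled} applies. As $v$ was arbitrary, the result follows.
\end{proof}

\subsection{Patching}

Let $\Lambda$ be the free pro-$\ell$ product of copies $\Lambda_\tau$ of $\mu_\ell$, indexed by $\tau \in J$. Its Frattini quotient is $\mu_\ell^J$. The next lemma is an instance of Harbater's patching method \cite{HAR}. For $\ell = 2$ it reflects the uniformisation of hyperelliptic Mumford curves by Whittaker groups \cite{GvdP}.

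\begin{lemma}\label{lem:patching}
There is a homomorphism $\theta \colon \pi_v \to \Lambda$ such that:
\begin{enumerate}
	\item $\theta$ is trivial on $\sigma_\infty(\Gamma_{F_v})$,
	\item The composition $\pi_v \to \Lambda \to \mu_\ell^J$ is the Kummer character of $(u_\tau)_{\tau \in J}$,
	\item For any complete valued extension $L / F_v$ and any $x \in U(L)$, the image of the induced map $\Gamma_L \to \pi_v \to \Lambda$ is conjugate to a subgroup of some $\Lambda_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be a finite quotient of $\Lambda$ through which $\Lambda \to \mu_\ell^J$ factors, so that each $\Lambda_\tau$ embeds in $H$. Let $Y_\tau \to \bP^1$ be the $\mu_\ell$-covering $t^\ell = u_\tau$. Over $W_\tau$ consider the induced covering $H \times^{\Lambda_\tau} Y_\tau^{\an}$. It is finite over $W_\tau$, and is an $H$-torsor away from $\tau$. The root of Lemma \ref{lem:root} identifies its restriction to $E$ with $H \times E$.

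Gluing along these identifications gives a finite covering of $\bP^{1,\an}$ with an action of $H$. By GAGA for coherent algebras \cite[\S 3.4]{BER}, it comes from a finite covering of $\bP^1_{F_v}$ with an action of $H$, and this is an $H$-torsor over $U_{F_v}$. Its fibre over $\infty \in E$ is identified with the constant set $H$. We thus obtain a homomorphism $\theta_H \colon \pi_v \to H$ which is trivial on $\sigma_\infty(\Gamma_{F_v})$. The construction is compatible with quotient maps between the groups $H$, and we define $\theta$ as the limit of the $\theta_H$. This gives (1).

For $H = \mu_\ell^J$ the torsor is the fibre product of all the $Y_\tau$. Indeed, for $\tau' \neq \tau$ the chosen trivialisation of $Y_{\tau'}$ over $E$ extends over $W_\tau$, by Lemma \ref{lem:root}. This gives (2).

If $x$ lies in $W_\tau$, then the fibre at $x$ of each of our torsors is induced from a $\Lambda_\tau$-torsor. So for each $H$, the elements of $\Lambda$ which conjugate $\theta_H(\Gamma_L)$ into $\Lambda_\tau \subset H$ form a non-empty closed set. These sets decrease as $H$ grows, and (3) follows by compactness.
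\end{proof}

\begin{prop}\label{prop:above}
There is a set $R_v \subset \ker(\chi \colon G_0 \to V)$ of at most $n$ elements with the following property. Let $G$ be any quotient of $G_0$ by a subset of $\ker \chi$ containing $R_v$. Then $\chi$ is injective on the decomposition groups in $G$ of every place of $\bP^1_F$ which induces $v$ on $F$.
\end{prop}

\begin{proof}
The divisors of the $u_\tau$ are linearly independent modulo $\ell$. By Lemma \ref{lem:patching}(2), $\theta \colon \Pi \to \Lambda$ is therefore surjective on Frattini quotients, and hence surjective. Lift a generator of each $\Lambda_\tau$ to $x_\tau \in \Pi$. The $x_\tau$ are independent in the Frattini quotient of $\Pi$, so they extend to a basis $\{x_\tau\} \cup \{x'_i\}$. After multiplying each $x'_i$ by an element of the closed subgroup generated by the $x_\tau$, we may assume that $\theta(x'_i) = 1$. Then $\ker(\theta \colon \Pi \to \Lambda)$ is normally generated by the $n-1$ elements $x_\tau^\ell$ and $x'_i$. Let $R_v$ be the set of their images in $G_0$.

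Let $\psi \colon \Lambda \to V$ be the homomorphism which maps $\Lambda_\tau$ identically onto the $a$th factor of $V$, where $B_a$ is the block containing $\tau$. By \eqref{eqn:product} and Lemma \ref{lem:patching}(2), we have $\chi|_{\pi_v} = \psi \circ \theta$. In particular $R_v \subset \ker \chi$.

Now let $G$ be as in the statement, and let $\rho \colon \pi \to G$ be induced by $\rho_0$. There is a homomorphism $\lambda \colon \Lambda \to G$ with $\rho = \lambda \circ \theta$ on $\Pi$. Both sides are trivial on $\sigma_\infty(\Gamma_{F_v})$, so this equality holds on all of $\pi_v$. Furthermore $\chi \circ \lambda = \psi$.

The completion $L$ of $F(z)$ at a place inducing $v$ is a complete valued extension of $F_v$. The decomposition groups of this place are the conjugates of the image of $\Gamma_L \to \pi_v \to G$, for the point $z \in U(L)$. By Lemma \ref{lem:patching}(3), each is conjugate to a subgroup of some $\lambda(\Lambda_\tau)$. On this group $\chi$ is injective, because $\psi$ is injective on $\Lambda_\tau$.
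\end{proof}

\section{Places Away from $T$}\label{sect:away}

At the remaining places the ramification is tame, and can be read off from a model with normal crossings (compare \cite[\S 6]{CHE}). We need a bound on the size of such a model.

\begin{lemma}\label{lem:snc}
There is a regular proper $\OO_F[1/T]$-scheme $\sP$ with generic fibre $\bP^1_F$, containing $\sU$ as the complement of a strict normal crossings divisor $\Delta$, such that:
\begin{enumerate}
	\item $\Delta$ has $n$ horizontal components and at most $\frac32 (\ell-1) n \omega$ crossing points,
	\item Each vertical component of $\Delta$ contains a crossing point.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\bP^1_{\bZ[1/T]}$ and the sections $z = b$ for $b \in B$. Blow up a closed point lying on two or more of the sections, replace the sections by their strict transforms, and repeat until they are disjoint. Each centre is a smooth rational point of a fibre, so each step adds one component and one node to that fibre.

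In characteristic $r$, the centres correspond to the residue classes modulo $r^j$, for $j \geq 1$, which contain at least two elements of $B$. For a given prime power $r^j$ there are at most $n/2$ such classes, and there are none unless $r^j$ divides a difference. So the fibres acquire at most $n\omega/2$ nodes in total, all of them above $S \setminus T$.

The sections and the fibres above $S \setminus T$ now form a strict normal crossings divisor. It has at most $n\omega/2 + n|S| \leq \frac32 n\omega$ crossing points, and each vertical component meets a section or another vertical component. To obtain $\sP$ and $\Delta$ we base change to $\OO_F[1/T]$, which is finite \'etale of degree $\ell - 1$ over $\bZ[1/T]$ because $\ell \in T$.
\end{proof}

\begin{prop}\label{prop:away}
There is a set $R' \subset \ker(\chi \colon G_0 \to V)$ of at most $3(\ell-1)n\omega + n$ elements with the following property. Let $G$ be any quotient of $G_0$ by a subset of $\ker \chi$ containing $R'$. Then $\chi$ is injective on the inertia groups in $G$ of every place of $\bP^1_F$ which is not above $T$.
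\end{prop}

\begin{proof}
By Proposition \ref{prop:galois}(3), $G_0$ is a quotient of $\pi_1(\sP \setminus \Delta)$. For a point $x \in \sP$, let $I_x \subset G_0$ be the image of the fundamental group of $\Spec \OO_{\sP,x}^{\mathrm{sh}} \setminus \Delta$, which is well defined up to conjugacy. Let $Z$ consist of the crossing points of $\Delta$ and the generic points of its horizontal components.

By Lemma \ref{lem:abhyankar}, $I_x$ is abelian, and is generated by procyclic inertia groups of the components of $\Delta$ through $x$. Together with Lemma \ref{lem:snc}(2), this shows that every $I_x$ is conjugate to a subgroup of $I_{x'}$ for some $x' \in Z$.

For $x' \in Z$, the closed subgroup $I_{x'} \cap \ker \chi$ is generated by two elements if $x'$ is a crossing point, and by one element otherwise. Let $R'$ be the set of all of these generators. By Lemma \ref{lem:snc}(1) it has the stated size. For $G$ as in the statement, $\chi$ is injective on the image in $G$ of each $I_{x'}$ with $x' \in Z$, and so on the image of every $I_x$.

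The valuation ring $R$ of a place which is not above $T$ contains $\OO_F[1/T]$. By properness it dominates $\OO_{\sP,x}$ for some $x \in \sP$. There is then a local map $\OO_{\sP,x}^{\mathrm{sh}} \to R^{\mathrm{sh}}$, under which the generic point of $\Spec R^{\mathrm{sh}}$ maps to the complement of $\Delta$. The inertia groups of the place in $G_0$ are thus conjugate to subgroups of $I_x$, and the result follows.
\end{proof}

\section{The Towers}\label{sect:tower}

\subsection{Proof of Theorem C}\label{sect:proofC}

Put $C_\ell = 4(5(\ell-1) + c_\ell + 1)$. As $c_2 = 1$, we have $C_2 = 28$. The curve $X$ is totally degenerate above $T$ by Proposition \ref{prop:degenerate}, so it remains to construct the tower.

Let $G$ be the quotient of $G_0$ by $R'$ and by the sets $R_v$ for all primes $v$ of $F$ above $T$. There are at most $(\ell-1)\omega$ such primes. By Propositions \ref{prop:galois}, \ref{prop:above} and \ref{prop:away}, $G$ is the quotient of $\Pi$ by at most
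\[
	n((\ell-1)\omega + c_\ell) + (\ell-1) n \omega + 3(\ell-1) n \omega + n \ \leq\ \tfrac14 C_\ell \, n \omega \ \leq\ \tfrac14 k^2
\]
relations. All of these lie in $\ker \chi$, so $G$ surjects onto $V \cong (\bZ/\ell)^k$. By Lemma \ref{lem:GS}, $G$ is infinite.

Let $H = \ker(\chi \colon G \to V)$, and choose open normal subgroups $H \supsetneq H_1 \supsetneq H_2 \supsetneq \cdots$ of $G$. Let $X_j \to \bP^1_F$ be the smooth projective covering defined by $\pi \to G/H_j$. It is geometrically connected because $\Pi \to G$ is surjective, and it is Galois over $X$ with group $H/H_j$. Since $\sigma_\infty(\Gamma_F)$ maps trivially to $G$, the point $\infty$ splits completely in each $X_j$. The same is therefore true of any point of $X$ above $\infty$, and these points are $F$-rational.

Let $w$ be a place of $X$. Its decomposition and inertia groups in $H$ are the intersections with $H$ of decomposition and inertia groups in $G$ of its restriction to $F(z)$. If $w$ is above $T$, its decomposition groups in $H$ are trivial by Proposition \ref{prop:above}. If not, its inertia groups in $H$ are trivial by Proposition \ref{prop:away}. So $(X_j)_j$ is unramified, and split above $T$. \qed

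\subsection{Simultaneous Pairings}\label{sect:cubes}

Write $T = \{q_1, \dots, q_s\}$ with $s \geq 1$, put $P = q_1 \cdots q_s$, and let $N > P^{s+1}$ be an integer. Let $Q_i$ be the least power of $q_i$ with $Q_i \geq N$, and set
\[
	M_i \coloneqq P^{i+1} Q_i, \qquad \Sigma_i \coloneqq \Big\{ \sum_{j \neq i} \delta_j M_j \ \Big|\ \delta_j \in \{-1, 0, 1\} \Big\}.
\]
Choose a subset $A \subset \{1, \dots, N\}$ which is maximal subject to the condition
\begin{equation}\label{eqn:independent}
	a - a' \notin \Sigma_i + Q_i \bZ \qquad \text{for all $i$ and all distinct } a, a' \in A.
\end{equation}
For $a \in A$ and $\epsilon \in \{0,1\}^s$, put $b(a, \epsilon) = a + \epsilon_1 M_1 + \cdots + \epsilon_s M_s$.

\begin{prop}\label{prop:cubes}
The integers $b(a, \epsilon)$ are distinct. With blocks indexed by $a \in A$ and signs $(-1)^{\epsilon_1 + \cdots + \epsilon_s}$, they form a configuration $B$ which is paired at every prime of $T$. Furthermore,
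\[
	k \geq \frac{N}{s \, 3^{s-1}}, \qquad n = 2^s k, \qquad B \subset [1, (1 + sP^{s+2})N].
\]
\end{prop}

\begin{proof}
Fix $i$, and suppose that $b(a, \epsilon) \equiv b(a', \epsilon') \pmod{Q_i}$. As $Q_i$ divides $M_i$, we have
\[
	a - a' \equiv \sum_{j \neq i} (\epsilon'_j - \epsilon_j) M_j \pmod{Q_i},
\]
and so $a = a'$ by \eqref{eqn:independent}. For $j \neq i$, the $q_i$-adic valuation of $M_j$ is $j+1$. These valuations are distinct, so if $\epsilon_j \neq \epsilon'_j$ for some $j \neq i$, then the sum on the right has valuation at most $s+1$. This is impossible, because it is divisible by $Q_i > q_i^{s+1}$.

Thus $(a, \epsilon)$ and $(a', \epsilon')$ can differ only in $\epsilon_i$. Changing $\epsilon_i$ preserves the block, reverses the sign, and changes $b(a, \epsilon)$ by $\pm M_i$, a non-zero multiple of $q_i^2 Q_i$. This shows that the $b(a, \epsilon)$ are distinct, and that $B$ is paired at $q_i$.

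Each $\Sigma_i$ is symmetric and contains $0$. By maximality of $A$, every element of $\{1, \dots, N\}$ therefore lies in $a + \Sigma_i + Q_i \bZ$ for some $a \in A$ and some $i$. Since $Q_i \geq N$, each of these sets contains at most $3^{s-1}$ elements of $\{1, \dots, N\}$, and so $N \leq k s 3^{s-1}$. Finally $Q_i < q_i N$, so that $M_i \leq P^{s+2} N$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Fix $T$ and let $N \to \infty$ in Proposition \ref{prop:cubes}. By Chebyshev's estimate there are $O(x / \log x)$ prime powers up to $x$, so $\omega = O(N / \log N)$. Consequently
\[
	\frac{k^2}{n \omega} = \frac{k}{2^s \omega} \longrightarrow \infty,
\]
and Theorem C applies for all large $N$. The resulting curve is
\[
	y_a^\ell = \prod_{\epsilon \in \{0,1\}^s} (z - a - \epsilon_1 M_1 - \cdots - \epsilon_s M_s)^{(-1)^{\epsilon_1 + \cdots + \epsilon_s}}, \qquad a \in A. \qedhere
\]
\end{proof}

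\begin{eg}
When $T = \{2\}$ and $N$ is a power of $2$, we have $A = \{1, \dots, N\}$, and the equations are $y_a^2 = (z-a)/(z-a-4N)$. With $8N$ in place of $4N$, these are the branch points used in \cite[\S 4]{CHE}.
\end{eg}

\subsection{Varying the Genus}

Following \cite{KP}, we reach all large genera by taking double coverings. Here the covering must also be chosen to preserve total degeneracy.

\begin{prop}\label{prop:genus}
Suppose that $X$ is a curve of genus $g_0$ over $\bQ$ with a rational point, and that $X$ is totally degenerate above a non-empty set $T$. Then for each $m \geq 2g_0 + 1$ there is a ramified double covering $X' \to X$ over $\bQ$ such that $X'$ has genus $2g_0 - 1 + m$ and is totally degenerate above $T$.
\end{prop}

\begin{proof}
For $x_0 \in X(\bQ)$ the divisor $m x_0$ is very ample. Choose a reduced hyperplane section over $\bQ$, and a second hyperplane section disjoint from it. These define a morphism $h \colon X \to \bP^1$ of degree $m$ which is \'etale over $\infty$.

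Let $K_0$ be a number field over which all poles of $h$ are rational. At each of the finitely many primes of $K_0$ above $T$, the analytic covering $h$ is trivial over a neighbourhood of $\infty$. So there is some $r > 0$ such that, at all of these primes, it is trivial over the disc $|h| \geq r$. Let $P$ be the product of the primes in $T$. Choose $\nu$ so large that $|4 P^{-\nu}| \geq r$ at all of these primes, and that $h$ is \'etale over $-P^{-\nu}$. Define $X'$ by
\[
	t^2 = 1 + P^\nu h.
\]
This covering is branched at exactly $2m$ geometric points, so $X'$ is geometrically connected, of genus $2g_0 - 1 + m$.

Let $K$ be a number field, and consider a vertical place of $X'_K$ above $T$. To show that it has genus zero we may enlarge $K$, by L\"uroth's theorem, and so assume that $K \supset K_0$. Let $L \subset L'$ be the completions of $K(X) \subset K(X')$. If $|P^\nu h| < |4|$, then $1 + P^\nu h$ is a square in $L$. In this case $L' = L$, and the place has genus zero by the hypothesis on $X$. Otherwise $|h| \geq r$, so that $K(h)$ is dense in $L$. Then $K(t)$ is dense in $L'$, and Lemma \ref{lem:ruled} applies.
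\end{proof}

\begin{proof}[Proof of Theorem A]
We may enlarge $T$ so that $2 \in T$. Let $X$ and $(X_j)_j$ be given by Theorem B with $\ell = 2$. For every sufficiently large $g$, Proposition \ref{prop:genus} gives a ramified double covering $X' \to X$ of genus $g$ which is totally degenerate above $T$.

Each $X_j \to X$ is \'etale, because the closed points of $X$ are places. Hence $X'_j \coloneqq X' \times_X X_j$ is smooth, and is a ramified double covering of $X_j$. In particular it is geometrically connected. By Remark \ref{rem:basechange}, $(X'_j)_j$ is an infinite unramified $2$-tower over $X'$ which is split above $T$. Statements (1) and (2) for this tower follow from Lemma \ref{lem:models}.

For any number field $K$ and any semistable model of $X'_K$, the geometric fibres above $T$ in these \'etale coverings are connected unions of rational curves, with an unbounded number of components. This contradicts both forms of the conjecture.
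\end{proof}

\begin{thebibliography}{99}

\bibitem{BER} V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Mathematical Surveys and Monographs 33, American Mathematical Society, 1990.

\bibitem{BK} F.~Bogomolov and L.~Katzarkov, \emph{Complex projective surfaces and infinite groups}, Geom. Funct. Anal. \textbf{8} (1998), 243--272; arXiv:alg-geom/9703002.

\bibitem{BC} J.-B. Bost and F.~Charles, \emph{Quasi-projective and formal-analytic arithmetic surfaces}, arXiv:2206.14242.

\bibitem{CHE} P.~Chenal, \emph{A proper arithmetic surface with infinite \'etale fundamental group}, arXiv:2610.05972.

\bibitem{DDMS} J.~D. Dixon, M.~P.~F. du Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, second edition, Cambridge University Press, 1999.

\bibitem{DRI} V.~G. Drinfeld, \emph{Coverings of $p$-adic symmetric regions}, Funct. Anal. Appl. \textbf{10} (1976), 107--115.

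\bibitem{FKV} G.~Frey, E.~Kani and H.~V\"olklein, \emph{Curves with infinite $K$-rational geometric fundamental group}, in Aspects of Galois theory, London Math. Soc. Lecture Note Ser. 256, Cambridge University Press, 1999.

\bibitem{GvdP} L.~Gerritzen and M.~van der Put, \emph{Schottky groups and Mumford curves}, Lecture Notes in Math. 817, Springer, 1980.

\bibitem{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{HAR} D.~Harbater, \emph{Galois coverings of the arithmetic line}, in Number theory (New York, 1984--1985), Lecture Notes in Math. 1240, Springer, 1987.

\bibitem{KP} T.~Keller and C.~Pagano, \emph{Golod--Shafarevich for arithmetic surfaces}, arXiv:2610.06461.

\bibitem{LIU} Q.~Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.

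\bibitem{OHM} J.~Ohm, \emph{The ruled residue theorem for simple transcendental extensions of valued fields}, Proc. Amer. Math. Soc. \textbf{89} (1983), 16--18.

\bibitem{OAI} OpenAI, \emph{A surface counterexample to Shafarevich holomorphic convexity}, preprint, 2026, \texttt{github.com/openai/math}.

\end{thebibliography}

\end{document}
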